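\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\cP}{\mathcal P}\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\fS}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\VV}{\mathbb V}
\newcommand{\Aff}{\mathbb A}\newcommand{\gm}{\mathbb G_{\mathrm m}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sing}{Sing}

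\title{Pseudostable curves and the Chow ring of $\Mbar_{3,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give presentations for the Chow rings of $\Mbar_3$ and $\Mbar_{3,1}$ with $\ZZ[1/2]$-coefficients. The base field is arbitrary; if its characteristic is $3$, $5$ or $7$, that prime is inverted as well.
\end{abstract}
\maketitle

\section*{Introduction}

Intersection theory on the moduli spaces of stable curves goes back to Mumford \cite{Mum}, who determined the rational Chow ring in genus $2$. Faber \cite{Fab} settled genus $3$. For $\Mbar_{3,1}$, the Betti numbers are known \cite{GL} and the rational Chow ring is tautological \cite{CL}, but we know of no presentation in the literature, even with rational coefficients.

The integral Chow rings of Edidin and Graham \cite{EG} carry more information. They have been computed for $\Mbar_2$ in \cite{Lar,DLV}, for $\Mbar_{2,1}$ in \cite{DLPV}, and recently for $\mathcal M_3$ by Bishop \cite{Bis}. Pernice \cite{Per} presented the Chow ring of $\Mbar_3$ with $\ZZ[1/6]$-coefficients, in characteristic different from $2,3,5,7$. Both \cite{DLPV} and \cite{Per} propose $\Mbar_{3,1}$ as a next case.

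This paper extends Pernice's theorem in three ways: we add a marked point, we keep the prime $3$, and we allow any base field $k$. Coefficients are taken in
\[
R=\ZZ[1/(2p)]\ \text{ if }\operatorname{char}k=p\in\{3,5,7\},\qquad R=\ZZ[1/2]\ \text{ otherwise.}
\]

Let $\delta_r$ be the class in $\Mbar_3$ of the locus of curves with at least $r$ elliptic tails. We use the classes
\begin{equation}\label{gen}\tag{$*$}
\begin{aligned}
a&=\lambda_1+\delta_1, & b&=\lambda_2+u^2+(a+u)\delta_1-\delta_2,\\
u&=\tfrac12(\kappa_1-\delta_1)-\lambda_1,\quad & c&=\lambda_3+au(u+\delta_1)-u\delta_2+\delta_3.
\end{aligned}
\end{equation}
Let $\Lambda=R[a,u,b,c]$ be the polynomial ring. In $\Lambda[h]$, with $\deg h=1$, put
\begin{gather*}
H=2u-a,\qquad s=u(3u-a),\qquad w=ub-c,\qquad \rho_2=a^2+2u^2-2b,\\
\rho_3=3(a+u)(a^2+u^2)-(9a+5u)b+7c,\qquad \rho_4=(5a+13u)c-(6a+10u)ub,\\
\chi(h)=(h^2-u^2)(h-a)+bh-c,\qquad \mu=(h+u)(h-a)+b,\\
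\theta=h\big((2h-u)(3h-u)+\mu\big).
\end{gather*}
The symmetric group $\fS_3$ permutes the indices in the rings
\[
A_0=\Lambda[C_1,C_2,C_3],\qquad A_1=\Lambda[h,C_1,C_2,C_3,T_1,T_2,T_3]/(T_iT_j:i\ne j).
\]
The variable $T_i$ (respectively $C_i$) stands for the branch of the boundary where the $i$-th elliptic tail appears and carries (respectively does not carry) the marked point. In $A_0$ we set $T_i=0$. Let $\gamma_r$ be the elementary symmetric functions of the $C_i$, let $\Tr f=\sum_{\sigma\in\fS_3}\sigma f$, and put
\[
e_i=C_i+T_i,\quad \ell_i=-u-e_i,\quad T=\textstyle\sum T_i,\quad m=\rho_2+\sum e_i(e_i+2u).
\]
On $\Mbar_{3,1}$, the variable $h$ is the class $\psi_1+T$.

\begin{maintheorem}
For $n=0,1$, the Chow ring of $\Mbar_{3,n}$ with $R$-coefficients is
\[
A_n^{\fS_3}/(I_n+\Tr J_n).
\]
The ideal $I_n\subset A_n^{\fS_3}$ is generated by
\begin{itemize}
\item $3m,\ Hs,\ \rho_3,\ Hw,\ \rho_4,\ \gamma_3a,\ \gamma_3u,\ \gamma_3c$;
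\item if $n=1$, also $\chi(h),\ Hu\mu,\ \theta-12\big((u+T)^3-u^3\big),\ \gamma_3(h^2+b)$.
\end{itemize}
The ideal $J_n\subset A_n$ is generated by the $\fS_3$-orbits of
\begin{itemize}
\item $C_1b,\ C_1c,\ C_1C_2(a+u),\ 3C_1\ell_1^2$;
\item if $n=1$, also
\begin{gather*}
T_1(h+u),\ \ T_1b,\ \ T_1c,\ \ C_1T_1(T_1+u),\ \ C_1T_2(a+u),\ \ C_1C_2T_3u,\ \ 3T_1\ell_1^2,\\
C_1(h-2T_1-u)(h-2T_1-a),\qquad C_1Hu(h-a-4T_1),\\
C_1C_2(h-u-2T_1-2T_2).
\end{gather*}
\end{itemize}
\end{maintheorem}

The last section turns this into finite presentations, with $7$ generators for $\Mbar_3$ and $11$ for $\Mbar_{3,1}$, and compares them with earlier results.

\subsection*{Pseudostable curves and the strategy of the proof}
As in \cite{DLPV,Per}, we admit cusps, glue the Chow rings of the strata of the larger stack, and then remove the cuspidal curves. The main difference from \cite{Per} is the open stratum, the stack of pseudostable curves of Schubert \cite{Sch}. We treat it in one piece, writing hyperelliptic curves and quartics alike as complete intersections in $\PP(1,1,1,2)$. Its rational Chow ring has also been found, by other means, by Ascher and Lee \cite{AL}. The classes \eqref{gen} are chosen so that the relations of this stratum extend over the boundary unchanged.

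Several tools are borrowed. The comparison of stable and pseudostable Hodge classes appears in \cite{CGRVW}, polynomials in boundary branches are the piecewise polynomials of \cite{MPS}, and Lemma \ref{z0} uses the restriction method of \cite{Rim}.

\subsection*{Future prospects}
The theorem falls short of the integral Chow ring of $\Mbar_{3,1}$. We invert $2$ to define $u$ and to order pairs of tails, cusps or tacnodes. In characteristic $p=3,5,7$ we do not determine the $p$-primary part, because the singular point of $y^2=x^p+\alpha$ can be inseparable. We do not treat more than one marked point.

\subsection*{Outline of the paper}
Section \ref{s1} deals with pseudostable curves. Section \ref{s2} adds elliptic tails. Section \ref{s3} removes the cusps and proves the theorem.

\section{Pseudostable curves of genus $3$}\label{s1}

We call a proper representable morphism an \emph{envelope} if, in its fibre over any field-valued point, the degrees of the closed points generate the unit ideal of $R$. Pushforward along an envelope is surjective. We use freely the localization sequence and the invariance of Chow groups under affine bundles.

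Let $\Mt_{g,n}$ be the stack of $n$-pointed curves with at worst nodes and cusps and with ample log canonical sheaf. It is a smooth quotient stack with smooth universal curve. This is proved over $\ZZ[1/6]$ in \cite[\S1]{DLPV}. The argument works over $\ZZ$: these curves are unobstructed, and a cusp deforms only to nodes and cusps, since the Weierstrass family is versal for it in every characteristic.

For $0\le r\le3$, let $Z_r\subset\Mt_{3-r,r}$ be the open substack of curves without separating nodes. Let $D_r\to Z_r$ be the universal curve, with sections $q_1,\dots,q_r$. Thus $Z_0$ is the stack of pseudostable curves. The projection of any family of curves is denoted by $\pi$.

\subsection{Canonical models}
Let $E$ and $L$ be the universal bundles of ranks $3$ and $1$ on $B(\mathrm{GL}_3\times\gm)$, and let $K=\det E\otimes L^\vee$. We identify the Chow ring of this stack with $\Lambda$ by
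\[
u=c_1(L),\quad a=c_1(E),\quad b=c_2(E)+u^2,\quad c=c_3(E)+au^2.
\]
The Chern roots of $E$ are then the roots of $\chi$. We write $x_0,x_1,x_2$ both for a local basis of $E$ and for these roots, and $y$ for a local generator of $L$.

Let $\cP$ be the vector bundle of pairs of equations
\[
f_2=ty+Q(x),\qquad f_4=y^2+G(x)y+F(x),
\]
twisted by $K^\vee$ and $L^{-2}$, where $Q,G,F$ have degrees $2,2,4$. The coefficient $t$ has class $H$. The mixed coefficients of $Q$ have classes $u-x_i$, whose product is $\chi(u)=w$.

Let $\PP=\operatorname{Proj}\Sym E$, with hyperplane class $h$, and let $\VV\to\PP$ be the total space of $\cO(2)\otimes L^\vee$. The equations define a closed substack $\cC\subset\cP\times\VV$. It is proper over $\cP$, and it is an affine bundle over $\VV$. Hence $\CH(\cP)=\Lambda$ and $\CH(\cC)=\Lambda[h]/(\chi(h))$. Since $\cC$ is a divisor of class $2h-a+u$ in a double cover of $\cP\times\PP$,
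\begin{equation}\label{push}
\pi_*1=0,\qquad \pi_*h=4,\qquad \pi_*h^2=2a+2u.
\end{equation}

A point of $\cC$ is \emph{bad} unless its fibre is a curve which is smooth, nodal or cuspidal there. Let $\cP^0\subset\cP$ be the open substack of fibres without bad points, and let $\cC^0$ be its preimage. By adjunction $\omega=\cO(1)$ on $\cC^0$. This sheaf is globally generated, so there are no separating nodes.

\begin{proposition}\label{model}
Pullback gives isomorphisms $\CH(Z_0)\simeq\CH(\cP^0)$ and $\CH(D_0)\simeq\CH(\cC^0)$. Under them $E$ is the Hodge bundle, $h=c_1(\omega)$ and $\kappa_1=2a+2u$.
\end{proposition}

\begin{proof}
Every proper subcurve of a pseudostable curve meets the rest in at least two points, so $\omega$ is globally generated \cite[Theorem 3.3]{CFHR}. The quotient of the canonical ring by a base point free pencil is Gorenstein with Hilbert function $1,1,1,1$. It therefore has generators $x,y$ and relations $x^2+ty,\ y^2$. So the canonical ring is a complete intersection of type $(2,4)$ in variables of degrees $1,1,1,2$. In particular, with $E$ the Hodge bundle, $\Sym^2E\to\pi_*\omega^2$ has corank at most $1$. Let $\cH\subset Z_0$ be its degeneracy divisor and $L_\cH$ its cokernel.

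Over $Z_0\times B\gm$ consider the vector bundle $V$ of maps $L\to\pi_*\omega^2$. Let $V^0$ be the open substack where $\Sym^2E\oplus L\to\pi_*\omega^2$ is onto. On $V^0$ the minimal relations of degrees $2$ and $4$ form line bundles $K$ and $M$. The map $t\colon K\to L$ cuts out $\cH$, and adjunction gives $K\otimes M\simeq\det E\otimes L$. Thus $c_1(M)=a+[\cH]$.

Over $\cH$ we have $M\simeq L^2$ and $L\simeq L_\cH$. As $V^0|_\cH$ is an affine bundle over $\cH$, we get $2c_1(L_\cH)=a+[\cH]$ on $\cH$. The complement of $V^0$ is a subbundle of $V|_\cH$ of class $c_1(L_\cH)-u$. So every class supported on it is a multiple of $a+[\cH]-2u$.

The relations of degree $4$ which are monic in $y$ form an affine bundle $W\to V^0$, and $\cP^0$ is the open substack of $W$ where the induced map $L^2\to M$ is invertible. Its complement has class $a+[\cH]-2u$. It is an affine bundle over the locus $t\ne0$ of $V^0$, so it contributes only the multiples of its class. Therefore
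\[
\CH(\cP^0)=\CH(Z_0)[u]/(a+[\cH]-2u)=\CH(Z_0).
\]
The same argument applies after base change to $D_0$. The formula for $\kappa_1$ is \eqref{push}.
\end{proof}

\subsection{The relations from the bad points}

\begin{proposition}\label{ps}
We have
\begin{align*}
\CH(Z_0)&=\Lambda/(Hs,\ \rho_3,\ Hw,\ \rho_4,\ 3b\rho_2,\ 3c\rho_2),\\
\CH(D_0)&=\CH(Z_0)[h]/\big(\chi(h),\ Hu\mu,\ (h+u)\theta,\ b\theta\big).
\end{align*}
\end{proposition}

\begin{proof}
We remove the unwanted fibres from $\cP$ and $\cC$ in stages.

\emph{Step 1: double lines.} In both stacks, $t=Q=0$ defines an affine subbundle whose class is a multiple of $Hw$. Next consider the locus where $t=0$ and $Q$ is geometrically a nonzero square. Choosing a linear form $z$, up to scalar, with $Q$ proportional to $z^2$ gives an envelope; in $\cC$ we also ask that $z$ vanish at the point. On it $2z=a-u$, so its Chow ring is generated by restrictions. By localization on the dual plane, its class in $\cP$ is
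\[
Hw\sum_i\prod_{j\ne i}\frac{2x_j-a+u}{x_j-x_i}=4Hw.
\]
Its class in $\cC$ is half of that. So this step imposes exactly $Hw=0$.

\emph{Step 2: points over the node of a conic.} The locus $df_2=0$ in $\cC$ is an affine subbundle of class $H(u-x_1)(u-x_2)=H\mu$, where $h,x_1,x_2$ are the roots of $\chi$. After Step 1, its points have $t=0$ and lie over the node of the conic $Q=0$. Such a point is a node if $\partial_yf_4\neq0$. Otherwise the preimages of the two lines meet there in length $2$, and the point is bad.

These bad points form an affine subbundle $B_1$ of class $H\mu(2h-u)$, which is an envelope of its image. Since $(u-h)\mu=w$, this class is now $Hu\mu$, and multiplying it by $h$ is the same as multiplying it by $u$. By \eqref{push}, $\pi_*(Hu\mu)=2Hs$. Let $\cP^1$ be what is left after removing the image of $B_1$, and let $\cC^1$ be its preimage.

\emph{Step 3: the other bad points.} On $\cC^1$ all singularities are planar, and $df_2$ vanishes only at nodes. The singular locus $\Sing\subset\cC^1$ is where $df_2$ and $df_4$ are dependent. It has codimension $2$. With $A=2h+a-3u$, the Porteous formula gives
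\[
[\Sing]=\frac{(H+A)(u-x_1+A)(u-x_2+A)-H\mu}{A}=(2h-u)(3h-u)+\mu.
\]
On $\Sing$ the cotangent spaces of the fibres form a bundle $\Omega$ of rank $2$, with roots $v_1,v_2$. The local equation takes values in a line bundle, of class $N$. Adjunction gives $c_1(\Omega)+N=h$. Hence the discriminant of the quadratic part of the equation cuts out a divisor $Y\subset\Sing$ with
\begin{equation}\label{Y}
[Y]=2h\cap[\Sing]=2\theta .
\end{equation}
Along $Y$ we have $df_2\ne0$. So there $N=4h-2u$, and $\Omega$ is the quotient of a bundle with roots $x_1-h,\ x_2-h,\ u-2h$ by a line bundle of class $a-u-2h$. Therefore
\begin{equation}\label{Om}
6c_1(\Omega)+5N=2(h+u),\qquad c_2(\Omega)\equiv6u^2+b\pmod{h+u}.
\end{equation}

Let $B_2\subset\Sing$ be the locus where the quadratic part vanishes. Let $B_3\subset\PP(\Omega^\vee)$ be the locus of subschemes $\zeta$ of length $2$ such that the local equation lies in $I_\zeta^2$. Then $B_2\sqcup B_3$ is an envelope of the bad points of $\cC^1$.

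The stacks $B_2$ and $B_3$ are open in affine bundles over $\PP$ and over the flag bundle of $E$. Indeed, if $t\ne0$, the fibres of $\VV\to\PP$ are transverse to the surface $f_2=0$. If $t=0$, the fibre through the point lies on this surface, and $f_4$ has degree $2$ on it. So $t\neq0$ on $B_2$, and $I_\zeta=(x_1^2,x_2,y)$ in suitable coordinates on $B_3$. The conditions on $f_2$ are linear. Once $f_2$ is chosen, those on $f_4$ are affine of constant rank, since the forms $Gy+F$ span the relevant local algebra.

Thus the classes supported on bad points are generated over $\Lambda[h]$ by the pushforwards of
\[
[B_2]=h(2v_1+N)(2v_2+N),\qquad [B_3]=h(2v_1+N)(3v_1+N),\qquad v_1[B_3].
\]
In $\CH_*(\Sing)$ these are $h\cap[\Sing]$ multiplied respectively by
\[
4c_2+2Nc_1+N^2,\qquad 6c_1+5N,\qquad c_1(6c_1+5N)+N^2-6c_2,
\]
where $c_i=c_i(\Omega)$. By \eqref{Y} we may evaluate the three factors on $Y$. By \eqref{Om} the second is $2(h+u)$, and modulo $h+u$ the others are $4b$ and $-6b$. So the bad points of $\cC^1$ give the ideal $((h+u)\theta,\ b\theta)$.

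Modulo $\chi(h)$ we have $\theta=(6a-4u)h^2+(8u^2-au-6b)h+7c-7au^2$. Using \eqref{push},
\begin{equation}\label{pushth}
\begin{gathered}
\pi_*\theta=12\rho_2,\qquad \pi_*\big((h+u)\theta\big)=4\rho_3+2Hs,\\
\pi_*\big((h-a)(h+u)\theta\big)=2\rho_4+4uHs-12b\rho_2.
\end{gathered}
\end{equation}
As a $\Lambda$-module, our ideal is generated by $(h+u)\theta$, $(h-a)(h+u)\theta$, $b\theta$ and $\chi(-u)\theta=-(ub+c)\theta$. So its pushforward to $\cP^1$ is $(\rho_3,\rho_4,3b\rho_2,3c\rho_2)$.

\emph{Step 4: the bad points are an envelope of $\cP^1\smallsetminus\cP^0$.} If a fibre is not a reduced curve, then either all its points are bad, or it is a quartic with one or two multiple lines. In both cases it has a bad point whose degree is a unit of $R$.

A reduced fibre has at most four components, so its total $\delta$-invariant is at most $6$. A bad point has $\delta\ge2$. Three bad points would force four smooth rational components meeting only in tacnodes. This is impossible, because each of them meets the rest in length $3$. So there are at most two geometric bad points. Inseparability is harmless in characteristic at most $7$, by the choice of $R$. In larger characteristic it does not occur, since the inseparable degree divides the Tjurina number, which is at most $9$. This proves the first formula.

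\emph{Step 5: the universal curve.} Let $p_0$ be the bad point carried by $B_i$. The fibres removed from $\cC$ in Steps 2--4 are enveloped by the stacks $B_i\times_\cP\cC$. Each consists of the section $p=p_0$, whose contribution we have found, and of its complement $B_i'$.

On $B_i'$ the points $p$ and $p_0$ have different images in $\PP$: either $t\ne0$, or $p_0$ is a ramification point. Choose a linear form $z$ vanishing at $p_0$ and not at $p$. Adding multiples of $z^2$ to $f_2$, and then of $z^4$ to $f_4$, shows that passing through $p$ is independent of the conditions defining $B_i$. Hence $B_i'$ is again open in an affine bundle, it has dimension $\dim B_i+1$, and its Chow ring is generated by $h$ over $\CH(B_i)$.

So $\CH_*(B_i')$ is spanned by the classes $h^j\cap\pi^!\alpha$ with $\alpha\in\CH_*(B_i)$. These push forward to multiples of relations pulled back from $\cP$. The second formula follows.
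\end{proof}

\section{The Chow rings of $\Mt_3$ and of its universal curve}\label{s2}

Put $\cX_0=\Mt_3$ and let $\cX_1$ be its universal curve, so that $\Mbar_{3,n}$ is open in $\cX_n$. A curve with $r$ separating nodes consists of a \emph{core} in $Z_r$ and $r$ tails in $\Mt_{1,1}$. We stratify $\cX_n$ by the stacks $\cS_{r,\epsilon}=[\cS'_{r,\epsilon}/\fS_r]$, where
\begin{align*}
\cS'_{r,0}&=Z_r\times\Mt_{1,1}^{\,r}&&(n=0),\\
\cS'_{r,0}&=D_r\times\Mt_{1,1}^{\,r},\qquad \cS'_{r,1}=Z_{r+1}\times\Mt_{1,1}^{\,r}\times\mathcal E&&(n=1).
\end{align*}
Here $\mathcal E$ is the universal curve over $\Mt_{1,1}$ minus the origin. Order the strata lexicographically. Each is closed in its union with the previous ones, and this union is open.

By the Weierstrass form, each factor $\Mt_{1,1}$ or $\mathcal E$ adds one free variable to the Chow ring, namely the Hodge class of the tail.

\subsection{Description of the strata}
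On $D_r$ we set $T_i=[q_i]$ and $h=c_1(\omega(2\sum q_i))$.

\begin{lemma}\label{g2}
On $Z_1$ let $u=\psi_1$ and $a=\lambda_1-\psi_1$. The Hodge bundle has roots $u,a$, and
\[
\CH(Z_1)=R[a,u]/\big(Hs,\ 3(a+u)(a^2+u^2)\big).
\]
The ring $\CH(D_1)$ is the quotient of $\CH(Z_1)[h,T_1]$ by
\[
T_1(h+u),\quad T_1(T_1+u),\quad (h-2T_1-u)(h-2T_1-a),\quad Hu(h-a-4T_1).
\]
\end{lemma}

\begin{proof}
By Knudsen's stabilization \cite{Knu}, $Z_1$ is the stack of curves in $\Mt_2$ without separating nodes, together with a point $q$ which is not a cusp. Up to an affine bundle, these curves form an open substack of the vector bundle over $B\mathrm{GL}_2$ of equations $y^2+Gy+F=0$. Here $G$ and $F$ are binary forms of degrees $3$ and $6$, and $y$ has weight $\lambda_1$.

The universal curve over this vector bundle is an affine bundle over the projectivized Hodge bundle. Its Chow ring is $R[u,a]$, where $a$ is the class of the linear form $x_2$ vanishing at $q$. We have $\pi_*=2\partial$, with $\partial g=(g(u,a)-g(a,u))/(u-a)$.

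Now repeat Steps 3--5 of Proposition \ref{ps}. The locus $Y$ is enveloped by an affine bundle and has class $g=2u(2u-a)(3u-a)=2Hs$. The bad points are cut out on it by a section of class $a+u$. A reduced curve has at most one bad point, of Tjurina number at most $5$ in large characteristic. Moreover
\begin{equation}\label{cusp2}
\pi_*g=24(a^2+u^2),\qquad \partial(ug)=g+a\,\partial g.
\end{equation}
Removing $Y$ and the bad fibres gives the formula for $\CH(Z_1)$.

Normalize $y$ by $y(q)=0$, so that $F=x_2F_5$. The dual of the ideal of $q$ is generated by $1$ and $v=-(y+G)/x_2$. So the stabilized curve minus its section is
\[
x_2v^2+Gv+F_5=0.
\]
Letting $G$ and $F_5$ be arbitrary, we get an affine bundle over a $\PP^1$-bundle, with Chow ring $R[u,a,h]/((h-u)(h-a))$. We remove the unwanted fibres from it.

Over $Y$, the part $x_2=0$ is enveloped by an affine bundle of class $2Hu(h-a)$. The part $x_2\ne0$ gives only relations from the base, as in Step 5. For a bad point other than $q$, Step 5 leaves only the class of the section through that point. This is
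\[
(a+u)\,g(h,a+u-h)=(a+u)\big(g+(h-u)\partial g\big),
\]
which vanishes in $\CH(Z_1)[h]$. Thus
\[
\CH(D_1\smallsetminus q_1)=\CH(Z_1)[h]/\big((h-u)(h-a),\ Hu(h-a)\big).
\]

The pushforward along $q_1$ is split by $\pi_*$, so it remains to lift these two relations. The first lifts because $h-2T_1=c_1(\omega)$ is a root of the Hodge bundle. The second lifts because $\pi_*(h-a-4T_1)=0$. Finally, $h$ and $T_1$ both restrict to $-u$ on $q_1$.
\end{proof}

\begin{lemma}\label{g1}
On $Z_2$ we have $\lambda_1=\psi_1=\psi_2=:u$ and $\CH(Z_2)=R[u]/(3u^3)$. On $D_2$ we have $h=u+2T_1+2T_2$ and
\[
\CH(D_2)=R[u,T_1,T_2]/\big(T_1T_2,\ T_i(T_i+u),\ 3u^2(u\pm(T_1-T_2))\big).
\]
\end{lemma}

\begin{proof}
The sheaf $\omega$ is trivial on the fibres, which gives the linear identities. As in \cite{LP}, choose a function $x$ with simple poles at $q_1,q_2$, and a function $y$ with a double pole at $q_1$ and a zero at $q_2$. After scaling, Riemann--Roch gives
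\[
y^2+(x^2+a_1x+a_2)y+a_3x+a_4=0.
\]
So an affine bundle over $Z_2$ is open in $[\Aff^4/\gm]$, where $a_i$ has class $iu$. The complement consists of the tacnodal curves $y(y+(x+\alpha)^2)=0$. It is enveloped by the $\alpha$-line, whose class is $24u^3$.

The affine part of the universal curve over $[\Aff^4/\gm]$ has Chow ring $R[u]$, and both sections have normal class $-u$. Hence the complete curve has Chow ring $R[u,T_1,T_2]/(T_1T_2,T_i(T_i+u))$, and a class is determined by its restrictions to these three pieces. The component $y=0$ of the tacnodal curves restricts to $12u^3$ on the affine part, to $0$ on $q_1$ and to $24u^3$ on $q_2$. Its class is therefore $12u^2(u+T_1-T_2)$. The other component is symmetric, and the Chow rings of both are generated by restrictions.
\end{proof}

The core $D_3$ is $\PP^1$, on which $h=4T_i$. The next lemma describes the one stratum where taking invariants is not enough. See \cite{Bis} for an integral version of its first part over $\mathbb C$.

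\begin{lemma}\label{g0}
Let $C_1,C_2,C_3$ be the classes of the three normal line bundles on $\cS'_{3,0}$. There is a ring homomorphism $R[\gamma_1,\gamma_2,\gamma_3]\to\CH(\cS_{3,0})$ sending $\gamma_3$ to the top Chern class of the normal bundle and $\Tr f$ to the pushforward of $f$. Let $\beta$ be the second Chern class of the permutation representation of $\fS_3$. For $n=0$,
\[
\CH(\cS_{3,0})=R[\gamma_1,\gamma_2,\gamma_3,\beta]/(3\beta,\gamma_1\beta,\gamma_2\beta).
\]
For $n=1$ one adjoins $h$ with the relation $h^2+\beta=0$.
\end{lemma}

\begin{proof}
The symmetric polynomials are spanned by traces and powers of $\gamma_3$. The map is thus defined on a basis, and it is multiplicative by the projection formula. The rest is clear if $3$ is a unit, so assume it is not.

For $n=0$ we may replace the stratum by $B(\gm^3\rtimes\fS_3)$. Restriction to $\ZZ/3$, over an extension of degree at most $2$, shows that $\CH(B\fS_3)=R[\beta]/(3\beta)$. Approximate $B\gm^3$ by $(\PP^N)^3$. Its cells are permuted by $\fS_3$, and each is a representation of its stabilizer. So the Chow ring is spanned by traces and by the classes $\beta^j\gamma_3^i$, and $\beta$ kills every trace.

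There are no other relations. Indeed, $R[\gamma_1,\gamma_2,\gamma_3]$ injects into $\CH(B\gm^3)$. On $\gm\times\ZZ/3$, over $\bar k$ and modulo $3$, the classes $\gamma_1,\gamma_2,\gamma_3,\beta$ become $0,\ 0,\ x^3-x\eta^2,\ -\eta^2$ in $\mathbb F_3[x,\eta]$.

For $n=1$ we get the projective bundle of the two-dimensional representation of $\fS_3$, whose Chern classes are $0$ and $\beta$. The class $h$ is four times the hyperplane class, and $16\beta=\beta$. The normal line bundles are twisted by $\cO(-q_i)$, which amounts to an automorphism of $[\PP^1\times B\gm^3/\fS_3]$.
\end{proof}

\subsection{The gluing procedure}
Formulas \eqref{gen} define classes on $\cX_0$, and by pullback on $\cX_1$. On $\cX_1$ let $h=c_1(\omega)+T$, where $T$ is the divisor of points on a tail.

Pinching the points $q_i$ of the core into cusps \cite[\S2]{DLPV} maps every stratum to $Z_0$ if $n=0$, and to $D_0$ if $n=1$. A point on a tail is sent to the corresponding cusp.

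\begin{lemma}\label{restr}
On every stratum, $a,u,b,c,h$ are the pullbacks under pinching of the classes of Section \ref{s1}. For a core in $Z_1$, $Z_2$, $Z_3$, the tuple $(a,u,b,c)$ is respectively
\[
(a,u,0,0),\qquad(-u,u,0,0),\qquad(0,0,\beta,0).
\]
On $\cS_{r,1}$ we have $h=-u$. If $e_i$ is the class of the smoothing parameter of the $i$-th separating node, the Hodge class of the $i$-th tail is $\ell_i=-u-e_i$.
\end{lemma}

\begin{proof}
Write $\ell_i$ for the Hodge class of the tail, so that $e_i=-\psi_i-\ell_i$. Let $\lambda$ and $\kappa=\pi_*c_1(\omega(\sum q_i))^2$ be the classes of the core. On the stratum, $\kappa_1=\kappa+\sum\ell_i$ and $\lambda_1=\lambda+\sum\ell_i$. For the pinched curve, $\kappa_1=\kappa-\sum\psi_i$ and $\lambda_1=\lambda-\sum\psi_i$. In both cases $2u=\kappa+\sum\psi_i-2\lambda$. As $\kappa=2\lambda+\psi_1$ on $Z_1$ and $\kappa=\psi_1+\psi_2$ on $Z_2$, we get $u=\psi_i$.

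The Hodge roots on the stratum are those of the core and the $\ell_i$. For the pinched curve, each $\ell_i$ is replaced by $-u$. Substituting gives the stated tuples on the stacks $\cS'_{r,\epsilon}$. By Lemma \ref{g0}, the only possible torsion ambiguity is in $b$ on the last stratum. It is settled by restricting to $\ZZ/3$, where both Hodge bundles are the regular representation.

The claim for $h$ is immediate on $D_r$. On a tail, $h=\ell_i+e_i=-u$, which is the class of $\omega$ at the cusp.
\end{proof}

The curves with a separating node form a normal crossings divisor in $\cX_n$, with local branches $C_i$ and $T_i$. Both branches with index $i$ occur when the point is the $i$-th separating node. We define a map $\phi\colon A_n^{\fS_3}\to\CH(\cX_n)$, linear over $\Lambda$ or $\Lambda[h]$, as follows.

Set $\phi(\gamma_3^j)=[\cS_{3,0}]^j$. Let $f$ be any other monomial in the $C_i,T_i$, involving $j$ indices. Choosing the branches that occur in $f$ defines a smooth stack, finite and unramified over $\cX_n$. Lower every positive exponent of $f$ by one, evaluate on the normal line bundles, and push forward. The result, multiplied by $(3-j)!$, is $\phi(\Tr f)$.

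Let $\tilde J_n$ be defined like $J_n$, omitting the generators that contain $\ell_1^2$. Let $\tilde I_n$ be generated by the relations of Proposition \ref{ps} for $Z_0$ (if $n=0$) or $D_0$ (if $n=1$), and by those generators of $I_n$ which are multiples of $\gamma_3$.

\begin{proposition}\label{glue}
Restriction to the strata is injective on $\CH(\cX_n)$. The map $\phi$ induces a ring isomorphism
\[
A_n^{\fS_3}/(\tilde I_n+\Tr\tilde J_n)\simeq\CH(\cX_n).
\]
\end{proposition}

\begin{proof}
For $r\le2$ we have $\CH(\cS_{r,\epsilon})=\CH(\cS'_{r,\epsilon})^{\fS_r}$. In place of the $\ell_i$ we may use $C_1,\dots,C_r$, and $T_{r+1}$ if $\epsilon=1$, as free variables. The normal bundle has top Chern class $e_{r,\epsilon}=C_1\cdots C_rT_{r+1}^\epsilon$. This is not a zero divisor; for $r=3$ use Lemma \ref{g0}. The localization sequence and the self-intersection formula now give the injectivity. This is the gluing lemma of \cite{DLV,Per}.

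By the self-intersection formula, $\phi(f)$ restricts on $\cS'_{r,\epsilon}$ to $f$, with the absent branches set to zero. On $\cS_{3,0}$, the class $\phi(\Tr f)$ restricts to the pushforward of $f$. All these restrictions are multiplicative, so $\phi$ is a ring homomorphism.

\emph{The relations hold.} Those of Proposition \ref{ps} hold on each stratum by Lemma \ref{restr}. The multiples of $\gamma_3$ vanish by Lemmas \ref{g0} and \ref{restr}. It remains to see that the generators of $\tilde J_n$ vanish on every $\cS'_{r,\epsilon}$. This is read off from the lemmas above, except for
\[
C_1(h-2T_1-u)(h-2T_1-a)\qquad\text{and}\qquad C_1Hu(h-a-4T_1).
\]
On $D_2$ these become $4C_1T_2(T_2+u)$ and $6C_1u^2(u-T_1+T_2)$, which are zero. On $D_3$ they vanish for degree reasons. If the point is on another tail, then $T_1=0$ and $h=a=-u$, so they vanish again.

\emph{They generate the kernel.} Say that a monomial has type $(r,\epsilon)$ if it contains $r$ different $C_i$, and $\epsilon$ variables $T_i$ without the corresponding $C_i$. Let $A_{r,\epsilon}\subset A_n$ be the subring involving only the branches present on $\cS'_{r,\epsilon}$. An invariant of type $(r,\epsilon)$ is the orbit sum of $e_{r,\epsilon}g$ for a unique $g\in A_{r,\epsilon}^{\fS_r}$. It vanishes on earlier strata, and restricts to $e_{r,\epsilon}g$ on $\cS_{r,\epsilon}$. The lemmas show that $A_{r,\epsilon}^{\fS_r}$ surjects onto $\CH(\cS_{r,\epsilon})$. So $\phi$ is onto. By induction on the type, it suffices to show that the orbit sum lies in $\tilde I_n+\Tr\tilde J_n$ whenever $g$ vanishes on $\cS_{r,\epsilon}$.

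For type $(0,0)$ this is Proposition \ref{ps}. In general, let $\mathfrak k$ be the kernel of $A_{r,\epsilon}\to\CH(\cS'_{r,\epsilon})$. Comparing generators gives
\[
e_{r,\epsilon}\,\mathfrak k\subset\tilde I_nA_n+\tilde J_n.
\]
Here the relations of $Z_1$ and $Z_2$ come from $Hs$ and $\rho_3$, and the cubic relations of $D_2$ from the computation just made. On $D_3$, the three equations $h=2T_i+2T_j$ give $h=4T_i$, hence $h^2=16T_1T_2=0$. For types other than $(0,0)$ and $(3,0)$, the orbit sum is $\Tr(e_{r,\epsilon}g)$ divided by $1$ or $2$, and we are done.

For type $(3,0)$, consider the quotient of $A_n^{\fS_3}$ by $\Tr\mathfrak k$, by $a,u,c$, and by $h^2+b$ if $n=1$. It is generated by the $\gamma_i$, $b$ and $h$. In it $3b=\gamma_1b=\gamma_2b=0$, since $b\in\mathfrak k$. By Lemma \ref{g0} it is $\CH(\cS_{3,0})$. Multiplying these relations by $\gamma_3$ concludes the proof.
\end{proof}

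\section{The Chow rings of $\Mbar_3$ and $\Mbar_{3,1}$}\label{s3}

\subsection{The relations from the cuspidal locus}
Let $Y\subset\cX_1$ be the locus of cusps, cut out on the singular locus by the discriminant as in \eqref{Y}. It is a local complete intersection of codimension $3$, compatible with base change. Let $\cZ\subset\cX_0$ be the reduced closed substack of curves with three cusps.

Let $j\colon B\gm\to\Mt_{1,1}$ classify the cuspidal cubic. Over the space of Weierstrass equations, $j$ is the map $\Aff^3\to\Aff^5$ that applies a change of variables to $y^2=x^3$. It is finite and radicial, and a closed immersion unless $\operatorname{char}k\in\{2,3\}$. So it is an envelope of the cuspidal locus. The weights are $1,2,3$ and $1,2,3,4,6$, whence $j_*1=24\ell^2$, where $\ell$ is the Hodge class. Likewise, the section through the cusp pushes forward to $24\ell^3=[Y]$ in $\mathcal E$.

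\begin{proposition}\label{ker}
The kernel of $\CH(\cX_n)\to\CH(\Mbar_{3,n})$ is generated by $[\cZ]$ and by the following classes:
\begin{itemize}
\item $\pi_*[Y]$ and $\Tr(3C_1\ell_1^2f)$, for $f\in A_n$;
\item if $n=1$, also $[Y]$ and $\Tr(3T_1\ell_1^2f)$, for $f\in A_1$.
\end{itemize}
After inverting $3$, the class $[\cZ]$ can be omitted.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be $\Mt_{2,1}$ if $n=0$, and its universal curve if $n=1$. Stratify $\mathcal D$ as before, with cores in $Z_1,Z_2,Z_3$. This shows that $\CH(\mathcal D)$ is generated by the polynomials in $a,u,h,T_1$ and the branches with indices $2,3$ which are symmetric in these two indices.

First remove the curves with a cuspidal tail. The normalization of the divisor with branches $C_i$ is $\mathcal D\times\Mt_{1,1}$. In it, the curves whose distinguished tail is cuspidal give the ideal $(24\ell_1^2)$. Its pushforward consists of the classes $\Tr(3C_1\ell_1^2f)$. The divisor with branches $T_i$ is treated in the same way. Here one uses the normalization $[\PP^1/\gm]$ of the cuspidal cubic as an envelope; its Chow ring is generated by restrictions. This gives the classes $\Tr(3T_1\ell_1^2f)$.

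Normalizing a cusp of one of the remaining curves gives an object of $\Mt_{2,1}$. Pinching is local at the cusp, and the Weierstrass family is versal. So over the strict henselization at such a curve, the pinching map $\Mt_{2,1}\to\cX_0$ is a disjoint union of base changes of $j$, one for each cusp. It is therefore finite there. It is an envelope of the cuspidal locus outside $\cZ$, and also on $\cZ$ if $3$ is inverted. The same holds for the induced map $\mathcal D\to\cX_1$.

As a module over $\CH(\cX_n)$, the ring $\CH(\mathcal D)$ is generated by $1$, and by $T_1$ if $n=1$. By the local description, these push forward to $\pi_*[Y]$ and $[Y]$.

The only curve of $\cZ$ without a cuspidal tail is $\PP^1$ pinched at three points. It is enveloped by $B\fS_3$, or by $[\PP^1/\fS_3]$ if $n=1$. The Chow rings of these stacks are generated by $b$ and $h$, so only multiples of $[\cZ]$ arise.
\end{proof}

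\subsection{Explicit description of the relations}

\begin{proposition}\label{cusp}
We have $\pi_*[Y]=24m$ and $[Y]=2\theta-24\big((u+T)^3-u^3\big)$.
\end{proposition}

\begin{proof}
We check both formulas on the strata, which $Y$ meets properly. Each tail contributes $24\ell_i^2$ to $\pi_*[Y]$. By \eqref{pushth}, \eqref{cusp2} and the computation for $j$, cores in $Z_0,\dots,Z_3$ contribute
\[
24\rho_2,\qquad 24(a^2+u^2),\qquad 24u^2,\qquad 0.
\]
On $Z_r$ this is $24(\rho_2-ru^2)$. Since $\ell_i^2-u^2=e_i(e_i+2u)$, the first formula follows.

On $\cS_{r,1}$ we have $\theta=-12u^3$, and both sides of the second formula are $24\ell_{r+1}^3$. On $D_r$ with $r\le2$, the two sides agree outside the sections, by \eqref{Y} and Lemma \ref{restr}. Their difference is symmetric, so it has the form $T\pi^*\alpha$. Both sides push forward to $24(\rho_2-ru^2)$, so the difference is zero. On $\cS_{3,0}$ we have $u=0$, $T^3=0$ and $\theta=-6hb=0$, so both sides vanish.
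\end{proof}

It remains to deal with $[\cZ]$. Put $\xi=u^2(a^2+u^2)$. The first half of the next proof computes the equivariant class of an orbit of quartics; such classes are studied by degeneration in \cite{LPT}.

\begin{lemma}\label{z0}
In characteristic $0$, the restriction of $[\cZ]$ to $Z_0$ is $2304\,\rho_2\xi$.
\end{lemma}

\begin{proof}
Let $z_0\in\Lambda$ be the class of the closure of the tricuspidal locus in $\cP$. It has degree $6$, and we may compute it over $\mathbb C$. We use Grothendieck's theorem on simple singularities (see \cite{Slo}): if a curve has only ADE singularities, the Dynkin diagram of any nearby curve is a full subdiagram of its own.

On $t\ne0$, eliminating $y$ is a smooth map to the stack of quartic forms twisted by $\det E^\vee$. So modulo $H$, the class $z_0$ is the class of the closure of the tricuspidal quartics. It is a polynomial in the Chern classes $a,a_2,a_3$ of $E$. Each quartic below is fixed by the one-parameter subgroup with the given weights, so we can evaluate the class there.
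\[
\begin{array}{l|l|l|r}
\text{quartic}&\text{weights}&\text{singularities}&\text{value}\\\hline
x^2y^2-z^4&(1,-1,0)&2A_3&0\\
z(x^3+y^3)&(0,0,1)&D_4+3A_1&0\\
x(y^2z-x^3)&(1,0,3)&D_5+A_1&0\\
xy(xz-y^2)&(0,1,2)&D_6+A_1&0\\
y^3z-x^4&(2,1,5)&E_6&0\\
y(y^2z-x^3)&(2,1,4)&E_7&0\\
z(y^2z-x^3)&(1,2,-1)&A_2+A_5&8640
\end{array}
\]
The first six diagrams do not contain $3A_2$, so these quartics lie outside the closure. For the last one, use the versality of the family of quartics. In the deformation spaces of $A_2$ and $A_5$, the closure is the product of the origin and the curve $y^2=(x^2-\alpha)^3$. Its class is $(4\cdot6)(3\cdot4\cdot5\cdot6)=8640$.

The first four rows show that the class is divisible by $a_3$. The last three then determine it:
\[
z_0\equiv16a_3(6a^3-37aa_2+196a_3)\pmod H.
\]

Now restrict to the divisor $t=0$, whose Chow ring is $\Lambda$. By Steps 1 and 2 of Proposition \ref{ps}, its intersection with $\cP^1$ has Chow ring $\Lambda/(w,s)$. Apart from nodes, the reduced curves there have singularities $A_{n_i}$ with $\sum(n_i+1)\le8$, so they do not deform to three cusps. The nonreduced ones have codimension $9$. Hence $z_0\in(w,s)$. Put
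\[
z_1=(c-2us)(98c-37ub-135us)+61b^2uH.
\]
Then $z_1\in(w,s)$, and $z_0\equiv32z_1$ modulo $H$. As $H$ is not a zero divisor modulo $(w,s)$, we get $z_0\equiv32z_1$ modulo $(Hw,Hs)$.

It is now enough to see that
\[
z_1-72\rho_2\xi-(14c-2ub+6u^3-24au^2)\rho_3
\]
vanishes in $\CH(Z_0)$. Its part free of $b,c$ vanishes for $u=0$, $a=2u$ and $a=3u$, so it is a multiple of $Hs$. The relations $Hw=\rho_4=0$ can be written as
\[
aub=23uc-20u^2b,\qquad ac=25uc-22u^2b.
\]
They reduce the part linear in $b,c$ to $19740u^4b-21390u^3c$, and the quadratic part to $1380ubc-1080u^2b^2$. These cancel, because $3c\rho_2=3b\rho_2=0$ give
\[
6ubc=3(121u^3c-110u^4b),\qquad 6u^2b^2=3(115u^3c-104u^4b).\qedhere
\]
\end{proof}

\begin{proposition}\label{tri}
The class $[\cZ]$ lies in the ideal generated by the other classes of Proposition \ref{ker}.
\end{proposition}

\begin{proof}
It suffices to treat $n=0$. By the last assertion of Proposition \ref{ker}, we may localize the coefficients at $3$ and assume $\operatorname{char}k\ne3$. Suppose first that $k=\QQ$, and put $d_i=\ell_i^2-u^2=e_i(e_i+2u)$. We claim that
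\begin{equation}\label{Zclass}
[\cZ]=2304\Big(m\big(\xi+2u^2\sum_id_i+2\sum_{i<j}d_id_j\big)-2\sum_id_i\ell_i^2\big(u^2+\sum_{j\ne i}d_j\big)\Big).
\end{equation}
The right side lies in the required ideal, by Proposition \ref{cusp}.

The substack $\cZ$ meets the strata transversally. The cuspidal locus of $Z_2$ has class $24u^2$. Pushing it forward to $Z_1$, the bicuspidal locus there has class $\frac12\cdot24(a^2+u^2)\cdot24u^2=288\xi$. With Lemma \ref{z0}, the restrictions of $[\cZ]$ to $\cS'_{0,0},\dots,\cS'_{3,0}$ are therefore $2304$ times
\[
\rho_2\xi,\qquad3\xi\ell_1^2,\qquad6u^2\ell_1^2\ell_2^2,\qquad6\ell_1^2\ell_2^2\ell_3^2.
\]
On these stacks, $m$ equals $\rho_2$, $\ a^2+u^2+\ell_1^2$, $\ u^2+\ell_1^2+\ell_2^2$ and $\sum\ell_i^2$. Substituting, the bracket in \eqref{Zclass} takes the same four values, up to multiples of $\CH^{\ge5}(Z_1)$ and $\CH^{\ge3}(Z_2)$. These groups are killed by $9$, which divides $2304$. For $Z_1$, this is because the resultant of $Hs$ and $(a+u)(a^2+u^2)$ is $\pm600$.

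On $\cS_{3,0}$, by the proof of Lemma \ref{g0}, we must also compare the two sides modulo $3$ on $\gm\times\ZZ/3$. The right side vanishes. The left side has the factor $6x(6x+\eta)(6x-\eta)$, coming from the Weierstrass coefficients of weight $6$, so it vanishes too. This proves \eqref{Zclass}.

For a prime $p\ne3$, apply the specialization homomorphism from $\QQ$ to $\mathbb F_p$ \cite[\S20.3]{Ful}. It preserves the right side of \eqref{Zclass}. The left side specializes to a cycle supported on $\cZ$, which on $Z_0$ is the pushforward of $B\fS_3$. This is $[\cZ]$ times a power of $2$. Finally, extend scalars from the prime field to $k$.
\end{proof}

\subsection{The presentations and the comparison with Pernice's result}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{glue}, \ref{ker}, \ref{cusp} and \ref{tri}, the Chow ring is the quotient of $A_n^{\fS_3}$ by $I_n+\Tr J_n$ and by $3b\rho_2$ and $3c\rho_2$, together with $(h+u)\theta$ and $b\theta$ if $n=1$. These last four relations are redundant. Modulo $\Tr J_n$, the classes $b$ and $c$ kill $m-\rho_2$, so the first two follow from $3m=0$. Likewise $h+u$ and $b$ kill $T$, so the other two follow from $\theta=12((u+T)^3-u^3)$.
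\end{proof}

\begin{remark}
For $n=0$ we have $\gamma_r=\delta_r$. The Chow ring of $\Mbar_3$ is the quotient of $R[a,u,b,c,\delta_1,\delta_2,\delta_3]$ by $16$ relations:
\begin{itemize}
\item in codimension $2$: $\ 3(\rho_2+\delta_1^2-2\delta_2+2u\delta_1)$;
\item in codimension $3$: $\ Hs,\ \rho_3,\ \delta_1b,\ \delta_2(a+u)$ and
\[3\big(\delta_1(\delta_1+u)^2-(3\delta_1+4u)\delta_2+3\delta_3\big);\]
\item in codimension $4$: $\ Hw,\ \rho_4,\ \delta_1c,\ \delta_2b,\ \delta_3a,\ \delta_3u,\ 3(u^2\delta_2+\delta_1\delta_3)$;
\item in codimension $5$: $\ \delta_2c,\ 3\delta_3b$;
\item in codimension $6$: $\ \delta_3c$.
\end{itemize}
Indeed, $\Tr(C_1A_0)=(\delta_1,\delta_2,3\delta_3)$ and $\Tr(C_1C_2A_0)=(\delta_2,3\delta_3,\delta_1\delta_3)$. For $3C_1\ell_1^2$ it suffices to use the multipliers $1$, $C_2+C_3$ and $C_2C_3$. Modulo the other relations, these give the last relation in codimension $3$, the last in codimension $4$, and zero.
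\end{remark}

\begin{remark}
For $n=1$ put $\tau_j=\sum_iT_iC_i^j$, so that $\tau_{j+3}=\gamma_1\tau_{j+2}-\gamma_2\tau_{j+1}+\gamma_3\tau_j$. The invariants in the ideal $(T_1,T_2,T_3)$ form a free module over $\Lambda[h,\gamma_1,\gamma_2,\gamma_3,\tau_0]$ with basis $\tau_0,\tau_1,\tau_2$. Moreover $A_1$ is spanned over $A_1^{\fS_3}$ by the $18$ monomials
\[
f=C_1^iC_2^j,\quad C_1^iC_2^jT_1,\quad C_1^iC_2^jT_2\qquad(i\le2,\ j\le1).
\]
Hence the Chow ring of $\Mbar_{3,1}$ has generators
\begin{itemize}
\item $a,u,h,\gamma_1,\tau_0$ in degree $1$,
\item $b,\gamma_2,\tau_1$ in degree $2$,
\item $c,\gamma_3,\tau_2$ in degree $3$.
\end{itemize}
A finite set of relations consists of $\tau_1^2-\tau_0\tau_2$, $\ \tau_1\tau_2-\tau_0\tau_3$, $\ \tau_2^2-\tau_0\tau_4$, the generators of $I_1$, and the classes $\Tr(fg)$, with $f$ as above and $g$ a listed generator of $J_1$.
\end{remark}

\begin{remark}
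We end with some comparisons, which the proofs do not use. The class $H=9\lambda_1-\delta_0-3\delta_1$ is that of the hyperelliptic locus, where $\delta_0$ is the class of the irreducible boundary. The classes $\delta_2,\delta_3$ are $\delta_{1,1},\delta_{1,1,1}$ in \cite{Per}. So \eqref{gen} is an invertible change of Pernice's generators. For example, his relations $[\mathcal A_2]$, $[\mathcal A_3^1]$ and $k_{1,1}(2)$ become $24m$, $2Hs$ and $2\delta_2(a+u)$.

On $\mathcal M_3$ we have $u=5\lambda_1$, and our relations hold in Bishop's presentation \cite{Bis} with $2$ inverted. For $\Mbar_{3,1}$, counting monomials and relations in degrees $1,2,3$ gives $5$, $\ 18-2=16$ and $53-24=29$. These are the Betti numbers found in \cite{GL}.
\end{remark}

\end{document}
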